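\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\W}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm{d}}

\title[How often is a symmetric tensor almost rank-one?]{How often is a symmetric tensor almost rank-one?\\ An elementary computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula for the probability that a Gaussian symmetric tensor of order $d$ lies within relative distance $\delta$ of the rank-one tensors. The proof consists of a second order Taylor inequality, a triangular Jacobian and a count of involutions. The formula holds for $\delta^2\le d/(3d-2)$, the range found by Kuriki and Takemura. Cazzaniga, Lerario and Rosana state it on a larger range. We show that for $d\ge3$, in every dimension, it fails at every point of the difference.
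\end{abstract}

\maketitle

\section{Introduction}

\subsection{How often is a symmetric tensor almost rank-one?}
Replacing a real symmetric tensor by a single term $\pm v^{\otimes d}$ is a basic step in tensor approximation. Cazzaniga, Lerario and Rosana \cite{CLR} asked how likely it is, for a Gaussian tensor, that this can be done with a small relative error.

The question is conveniently stated for polynomials. Fix $n\ge1$ and $d\ge2$, and let $\Pol=\R[x_0,\dots,x_n]_{(d)}$ be the space of forms of degree $d$, of dimension $N+1=\binom{n+d}{d}$. The Frobenius product of symmetric tensors corresponds to the \emph{Bombieri--Weyl} product on $\Pol$, for which the monomials $m_\alpha=\binom d\alpha^{1/2}x^\alpha$ are orthonormal. A \emph{random form} has independent standard Gaussian coordinates in this basis. Rank-one tensors correspond to the cone $\W_{n,d}$ of signed $d$-th powers of linear forms. The quantity to compute is
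\[
P(\delta):=\PP\big(\dist(p,\W_{n,d})\le\delta\|p\|\big).
\]
Throughout the paper we write
\[
\delta=\sin\eps\quad\Big(0\le\eps<\frac\pi2\Big),\qquad \tau:=\sqrt{\frac{d}{2(d-1)}}\le 1 .
\]
Thus $P(\delta)$ is the normalized volume of the $\eps$-neighbourhood of the \emph{spherical Veronese variety} $V_{n,d}=\W_{n,d}\cap S^N$ in the unit sphere $S^N$ of $\Pol$.

\begin{remark}[Earlier work]
In \cite{CLR}, $P(\delta)$ is computed from Weyl's tube formula \cite{Weyl}, after finding the reach and the second fundamental form of $V_{n,d}$. Breiding and Eggleston \cite{BE} extend this approach to partially symmetric tensors. The closest work is older. Kuriki and Takemura \cite{KT} studied the same quantity in statistics, as the tail of the standardized maximum of a symmetric multilinear form. They too use the tube formula, and they obtain both its coefficients and the critical radius $\arccos\sqrt{(2d-2)/(3d-2)}=\arctan\tau$. So Theorems \ref{thm:reach} and \ref{thm:main} below are known, and our contribution to them is the proof. For recent bounds on the unnormalized maximum, see \cite{ADD}.
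\end{remark}

\subsection{The reach}
The \emph{reach} of $V_{n,d}$ is the largest $r$ such that every point of $S^N$ at spherical distance less than $r$ from $V_{n,d}$ has only one nearest point in it.

\begin{thm}[The reach]\label{thm:reach}
The reach of $V_{n,d}$ is $\arctan\tau$. In particular, a form $p$ with $\dist(p,\W_{n,d})<\sqrt{d/(3d-2)}\,\|p\|$ has a unique best symmetric rank-one approximation.
\end{thm}

The value given in \cite{CLR}, and again in \cite[Theorem 1.1]{BE}, is $\min\{\pi/4,\tau\}$. It is too large for every $d\ge3$. The curvature $1/\tau$ computed there is correct, but in the unit sphere the corresponding focal distance is $\arctan\tau$ rather than $\tau$.

\begin{example}[A binary cubic]
Let $p=x_0^3+\frac53x_0x_1^2$, so that $\|p\|^2=\frac{52}{27}$. On the unit circle $p=\frac53x_0-\frac23x_0^3$, and $p^2$ attains its maximum $\frac{250}{243}$ at $\pm(\sqrt{5/6},\pm\sqrt{1/6})$. By \eqref{eq:dist} below, $p$ has two best rank-one approximations, at squared relative distance $\frac{109}{234}<\frac12$. The reach of $V_{1,3}$ is therefore less than $\pi/4$.
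\end{example}

\subsection{The probability and the curvature coefficients}
Let $B_{b,c}(u)=\frac{\Gamma(b+c)}{\Gamma(b)\Gamma(c)}\int_0^uw^{b-1}(1-w)^{c-1}\dd w$ be the Beta distribution function, and set
\begin{equation}\label{eq:Pi}
\Pi(\delta):=\sum_{0\le 2k\le n}\binom{n/2}{k}\,d^{\frac n2-k}(1-d)^k\;B_{\frac{N-n}2+k,\ \frac{n+1}2-k}(\delta^2).
\end{equation}

\begin{thm}[The probability]\label{thm:main}
If $\eps\le\arctan\tau$, that is, if $\delta^2\le\frac{d}{3d-2}$, then $P(\delta)=\Pi(\delta)$.
\end{thm}

This is the formula of \cite{CLR}. Indeed, substitute $w=t^2/(1+t^2)$, put $j=2k$, and use the duplication formula $\Gamma(\frac{n-j+1}2)\Gamma(\frac{n-j}2+1)=2^{j-n}\sqrt\pi\,(n-j)!$. Then \eqref{eq:Pi} becomes
\[
\Pi(\delta)=\sum_{\substack{0\le j\le n\\ j\text{ even}}}(-1)^{\frac j2}d^{\frac n2}\Big(\frac{d-1}d\Big)^{\frac j2}
\frac{2^{n-j+1}\,\Gamma(\frac n2+1)\,\Gamma(\frac{N+1}2)}{\sqrt\pi\;\Gamma(\frac j2+1)\,\Gamma(n+1-j)\,\Gamma(\frac{N+j-n}2)}
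\int_0^{\frac{\delta}{\sqrt{1-\delta^2}}}\frac{t^{N-n+j-1}}{(1+t^2)^{\frac{N+1}2}}\dd t .
\]
The \emph{curvature coefficients} of $V_{n,d}$ are the coefficients of these integrals in the volume $\vol(S^N)P(\delta)$. Hence they are
\[
K_{N-n+2k}=\binom{n/2}{k}\,d^{\frac n2-k}(1-d)^k\,\vol(S^{N-n+2k-1})\vol(S^{n-2k}),
\]
in agreement with \cite{CLR}. For binary forms ($n=1$) the sum \eqref{eq:Pi} has one term, and $\Pi(\delta)=\sqrt d\,\delta^{d-1}$.

\subsection{The range of the formula}
The identity $P=\Pi$ is stated in the introduction of \cite{CLR} for $\eps<\tau$, and in Section 5 of that paper for $\eps<\min\{\pi/4,\tau\}$. For $d=2$ the second range is $\eps<\pi/4$, which Theorem \ref{thm:main} covers. The first is too large, since for $n=1$ and $\eps>\pi/4$ it would give $P(\delta)=\sqrt2\,\delta>1$. For $d\ge3$ both ranges are too large, in every dimension.

\begin{thm}[Beyond the reach]\label{thm:sharp}
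Let $d\ge3$ and $\tau<\tan\eps<\sqrt2\,\tau$. Then $\Pi(\delta)$ is the expected number of connected components of the set
\[
A(p)=\big\{[x]\in\R\mathrm P^n \ :\ |x|=1,\ |p(x)|\ge\|p\|\cos\eps\big\},
\]
and $\Pi(\delta)>P(\delta)$.
\end{thm}

For $d\ge3$ we have $\tau\le\sqrt3/2$, so $\tan\tau<1.36\,\tau<\sqrt2\,\tau$. Theorem \ref{thm:sharp} therefore applies whenever $\arctan\tau<\eps<\tau$. In other words, for $d\ge3$ Theorem \ref{thm:main} is exactly the part of the statement in \cite{CLR} that is true. We have not seen Theorem \ref{thm:sharp} elsewhere. It is proved in Appendix \ref{app} and is not used for the other results.

\subsection{The method}
The proofs in \cite{KT,CLR} pass through the geometry of submanifolds: a general criterion for the reach, the second fundamental form, and the tube formula. We work with the polynomial itself, and the only theorem we quote for Theorem \ref{thm:main} is the change of variables formula. There are three steps.

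Lemma \ref{lem:max} says that a large critical value is the global maximum. The inequality behind it is equivalent to the one that determines the critical radius in \cite{KT}. We observe that, in an affine chart and in the right variable, it is the second order Taylor bound for $(1+z)^{2/d}$. No optimization is needed, and there is no separate treatment of focal points and bottlenecks.

Lemma \ref{lem:jac} computes a Jacobian by differentiating the Lagrange condition. This is the familiar computation behind the Kac--Rice formula \cite{AW}; compare \cite{DH} for tensors.

Lemma \ref{lem:int} integrates the Jacobian. As in \cite{GG} and \cite[Appendix C]{CLR}, only involutions contribute to the determinant. We read each remaining term as a Beta probability, which removes the integrals over spheres and discs and gives the binomial coefficients in \eqref{eq:Pi} directly.

\section{Preliminaries}

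\subsection{The Bombieri--Weyl product}
For $y\in\R^{n+1}$ let $\ell_y(x)=\langle x,y\rangle$. The multinomial theorem gives $\ell_y^d=\sum_\alpha m_\alpha(y)\,m_\alpha$, whence
\begin{equation}\label{eq:kernel}
\langle p,\ell_y^d\rangle=p(y),\qquad \sum_\alpha m_\alpha(y)^2=|y|^{2d}.
\end{equation}
In particular the forms $\ell_y^d$ span $\Pol$, and $\langle\ell_x^d,\ell_y^d\rangle=\langle x,y\rangle^d$. So $p\mapsto p\circ R$ is an isometry for every $R\in O(n+1)$. The cone $\W_{n,d}$ is the union of the lines $\R\,\ell_x^d$ with $x\in S^n$, and the projection of $p$ to such a line is $p(x)\ell_x^d$. Hence
\begin{equation}\label{eq:dist}
\dist(p,\W_{n,d})^2=\|p\|^2-\max_{S^n}p^2,\qquad P(\delta)=\PP\Big(\max_{S^n}|p|\ge\|p\|\cos\eps\Big),
\end{equation}
and the best rank-one approximations of $p\ne0$ correspond to the antipodal pairs of maximum points of $|p|$ on $S^n$.

\subsection{Forms with a given critical point}
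Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. By the Lagrange condition and Euler's identity, $x$ is a critical point of $p|_{S^n}$ if and only if
\begin{equation}\label{eq:lagrange}
\nabla p(x)=d\,p(x)\,x .
\end{equation}
For $x=e_0$ this says that $p$ contains none of the monomials $x_0^{d-1}x_i$, $1\le i\le n$. Such forms make up a subspace $F\subset\Pol$ of codimension $n$. We always write its elements as
\[
f=a\,x_0^d+q,\qquad q=\sum_{\alpha_0\le d-2}q_\alpha m_\alpha .
\]
Then $f(e_0)=a$, $\|f\|^2=a^2+\|q\|^2$, and $q$ has $N-n$ coordinates. For $1\le i,j\le n$, let $m_{ij}$ be the basis element proportional to $x_0^{d-2}x_ix_j$ and let $q_{ij}=q_{ji}$ be its coefficient. The $n\times n$ matrix $H$ with entries $H_{ij}=\partial_i\partial_jf(e_0)$ satisfies
\begin{equation}\label{eq:H}
H_{ii}=\frac d\tau\,q_{ii},\qquad H_{ij}=\sqrt{d(d-1)}\;q_{ij}\quad(i\ne j),\qquad \sum_{i,j}H_{ij}^2\le\frac{d^2}{\tau^2}\|q\|^2 .
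\end{equation}
We set
\[
D(f):=\det\Big(\sqrt d\,a\,I_n-\frac{1}{\sqrt d}H\Big).
\]
If $\|q\|<\tau a$, then by \eqref{eq:H} all eigenvalues of $H$ are smaller than $da$, and so $D(f)>0$.

\subsection{Change of variables}
Let $\Phi$ be a smooth map from a Riemannian manifold $M$ to a Euclidean space $\Pol$ of the same dimension. Let $h$ be a measurable function on $M$ such that either $h\ge0$ or $h\,|\mathrm{Jac}\,\Phi|$ is integrable. Then \cite[Theorem 3.2.5]{Federer}
\begin{equation}\label{eq:area}
\int_Mh\,|\mathrm{Jac}\,\Phi|=\int_{\Pol}\ \sum_{w\in\Phi^{-1}(p)}h(w)\dd p .
\end{equation}
In particular $\Phi$ maps null sets to null sets.

\section{The reach of the set of rank-one tensors}\label{sec:reach}

\begin{lemma}\label{lem:max}
Let $f=ax_0^d+q\in F$ with $\|q\|<\tau|a|$. Then $|f(y)|<|a|$ for all $y\in S^n\setminus\{\pm e_0\}$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove $|f(y)|<|a|\,|y|^d$ for $y=(0,v)$ and for $y=(1,v)$, where $v\ne0$. In the first case $|f(y)|=|q(y)|\le\|q\|\,|y|^d$ by \eqref{eq:kernel}, and $\tau\le1$.

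In the second case define $z>0$ by $|y|^d=1+z$. The third derivative of $(1+z)^{2/d}$ is nonnegative, so
\[
|v|^2=(1+z)^{2/d}-1\ \ge\ \frac2d\,z-\frac{d-2}{d^2}\,z^2 .
\]
By \eqref{eq:kernel} it follows that
\[
\sum_{\alpha_0\le d-2}m_\alpha(y)^2=(1+z)^2-1-d|v|^2\ \le\ \frac{2(d-1)}d\,z^2=\frac{z^2}{\tau^2}.
\]
The Cauchy--Schwarz inequality now gives $|f(y)|\le|a|+\|q\|\,z/\tau<|a|(1+z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reach}]
Let $p\in S^N$ be at spherical distance $\theta$ from $V_{n,d}$, and rotate a maximum point of $|p|$ to $e_0$. Then $p\in F$, $|a|=\cos\theta$ and $\|q\|=\sin\theta$. If $\tan\theta<\tau$, the nearest point is unique by Lemma \ref{lem:max}.

It remains to find forms with several nearest points. For $d=2$, take $x_0^2+x_1^2$, at angle $\pi/4=\arctan\tau$ from $\W_{n,2}$. For $d\ge3$ and $t>\tau$, take
\begin{equation}\label{eq:pt}
p_t=x_0^d+t\,m_{11},
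\end{equation}
which is at angle at most $\arctan t$ from $\W_{n,d}$. On the part of $S^n$ where $x_0x_1=0$ we have $|p_t|\le1$. On the other hand, for small $\theta\neq0$,
\[
p_t(\cos\theta,\sin\theta,0,\dots,0)=1+\frac d2\Big(\frac t\tau-1\Big)\theta^2+O(\theta^4)>1 .
\]
So a maximum point of $|p_t|$ has $x_0x_1\ne0$, and changing the sign of $x_1$ gives a second one, not antipodal to the first. Now let $t$ decrease to $\tau$.
\end{proof}

\section{The volume of the neighbourhood}\label{sec:volume}

\subsection{The Jacobian}
For $x\in U:=S^n\setminus\{e_0\}$, let $R_x$ be the reflection that exchanges $e_0$ and $x$. Consider the smooth map
\[
\Phi:U\times F\longrightarrow\Pol,\qquad \Phi(x,f)=f\circ R_x .
\]
The preimages of a form $p\notin F$ are the pairs $(x,p\circ R_x)$, where $x$ runs over all critical points of $p|_{S^n}$. For such a pair, $a=p(x)$ and $\|f\|=\|p\|$.

\begin{lemma}\label{lem:jac}
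The absolute value of the Jacobian of $\Phi$ at $(x,f)$ is $|D(f)|$.
\end{lemma}

\begin{proof}
Let $p=\Phi(x,f)$. The vectors $u_i=R_xe_i$, $1\le i\le n$, are an orthonormal basis of $T_xS^n$. In the directions of $F$, the differential of $\Phi$ is an isometry onto $F\circ R_x$. The orthogonal complement of this subspace has the orthonormal basis $(\sqrt d\,x_0^{d-1}x_i)\circ R_x$, and the coordinates of a form $g$ along these vectors are $\langle\nabla g(x),u_i\rangle/\sqrt d$.

Now keep $f$ fixed, move $x$ with velocity $u_j$, and let $\dot p$ be the velocity of $p$. By \eqref{eq:lagrange}, the identity $\nabla p(x)=d\,a\,x$ holds throughout the motion. Differentiating it gives $\nabla\dot p(x)+\nabla^2p(x)\,u_j=d\,a\,u_j$, so that
\[
\langle\nabla\dot p(x),u_i\rangle=(d\,a\,I_n-H)_{ij}.
\]
In orthonormal bases the differential of $\Phi$ is therefore block triangular, with diagonal blocks the identity and $(d\,a\,I_n-H)/\sqrt d$.
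\end{proof}

\subsection{The coefficients}
In expectations involving $D$, the coordinates $a$ and $q_\alpha$ of $f\in F$ are independent standard Gaussians. We write $\E[\,\cdot\,;\mathcal E]$ for the integral over an event $\mathcal E$, and put $\mu_l=\E[a^l;\,a>0]$. Integration by parts, and polar coordinates for the Gaussian measure of $\R^{n+1}$, give
\begin{equation}\label{eq:mu}
\mu_{l+2}=(l+1)\mu_l,\qquad \frac{\vol(S^n)}{(2\pi)^{n/2}}=\frac1{\mu_n}.
\end{equation}

\begin{lemma}\label{lem:int}
For every $0\le\eps<\pi/2$ we have $\E\big[D(f);\ \|q\|<a\tan\eps\big]=\mu_n\,\Pi(\delta)$.
\end{lemma}

\begin{proof}
Expand $D(f)$ over permutations. The measure and the event are unchanged when a single $q_{ij}$ changes sign, so monomials that are odd in some $q_{ij}$ contribute nothing. This eliminates every permutation with a cycle of length at least three, as well as the variables $q_{ii}$. What remains is a sum over involutions. By \eqref{eq:H}, each fixed point contributes a factor $\sqrt d\,a$, and each transposition $(i\,j)$ contributes $(1-d)\,q_{ij}^2$, sign included.

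Consider an involution with $k$ transpositions. The weight $q_{ij}^2$ changes the law of $q_{ij}^2$ from $\chi^2_1$ to $\chi^2_3$. The weight $a^l\mathbf 1_{a>0}/\mu_l$ changes the law of $a^2$ to $\chi^2_{l+1}$. So, with independent $X\sim\chi^2_{N-n+2k}$ and $Y\sim\chi^2_{n+1-2k}$,
\[
\E\big[a^{n-2k}q_{i_1j_1}^2\cdots q_{i_kj_k}^2;\ \|q\|<a\tan\eps\big]
=\mu_{n-2k}\,\PP\Big(\frac X{X+Y}<\delta^2\Big)
=\mu_{n-2k}\,B_{\frac{N-n}2+k,\ \frac{n+1}2-k}(\delta^2).
\]
There are $n!/(2^kk!\,(n-2k)!)$ such involutions, and by \eqref{eq:mu}
\[
\frac{n!}{2^kk!\,(n-2k)!}\cdot\frac{\mu_{n-2k}}{\mu_n}=\frac{n(n-2)\cdots(n-2k+2)}{2^kk!}=\binom{n/2}k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C=\{f\in F:\|q\|<|a|\tan\eps\}$. We discard the forms $p$ that lie in $F$ or that have a preimage with $\|q\|=|a|\tan\eps$; they form a null set. For any other $p$, the preimages in $U\times C$ correspond to the critical points $x$ with $|p(x)|\ge\|p\|\cos\eps$. Since $\tan\eps\le\tau$, Lemma \ref{lem:max} shows that for such an $x$ the points $\pm x$ are the only maximum points of $|p|$. So $p$ has exactly two preimages in $U\times C$ if $\max_{S^n}|p|\ge\|p\|\cos\eps$, and none otherwise.

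Apply \eqref{eq:area} to $h(x,f)=(2\pi)^{-\frac{N+1}2}e^{-\|f\|^2/2}\,\mathbf 1_C(f)$. By \eqref{eq:dist} and Lemma \ref{lem:jac},
\[
2P(\delta)=\frac{\vol(S^n)}{(2\pi)^{n/2}}\,\E\big[\,|D(f)|;\ f\in C\,\big]=\frac2{\mu_n}\,\E\big[D(f);\ \|q\|<a\tan\eps\big].
\]
The second equality uses \eqref{eq:mu}, the symmetry $f\mapsto-f$, and the positivity of $D(f)$ for $\|q\|<\tau a$. By Lemma \ref{lem:int} the right-hand side is $2\Pi(\delta)$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:sharp}}\label{app}

That tube formulas compute an expected Euler characteristic is well known \cite{TK}. The point here is that, in the stated range, the Euler characteristic of $A(p)$ is its number of components $b_0(A(p))$.

\subsection*{A signed count}
The Hessian of $f|_{S^n}$ at $e_0$ is $H-d\,a\,I_n$. By \eqref{eq:area} and Lemma \ref{lem:jac}, for almost every $p$ all critical points are nondegenerate, and none has $|p(x)|=\|p\|\cos\eps$. Give a critical point of $|p|$ in $A(p)$ the sign $(-1)^r$, where $r$ is the number of positive eigenvalues of the Hessian of $|p|$. For $a>0$ this is the sign of $D(f)$. Apply \eqref{eq:area} to the function $h$ of the previous proof, multiplied by this sign. By Lemma \ref{lem:int}, $\Pi(\delta)$ is the expected sum of the signs of the critical points in $A(p)$.

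\subsection*{Every saddle joins two components}
Take a critical point in $A(p)$ with $r\ge1$. After an orthogonal change of variables and possibly a change of sign, we may assume that the point is $e_0$, that $p=ax_0^d+q$ with $a>0$, and that $H$ is diagonal with $H_{11}>da$. By \eqref{eq:H}, $q_{11}>\tau a$. Since $\|q\|^2<2\tau^2a^2$, we get
\[
\|q-q_{11}m_{11}\|<\tau a .
\]
This has two consequences. First, $H_{ii}<da$ for $i\ge2$, so $r=1$. Second, Lemma \ref{lem:max} applies to $p-q_{11}m_{11}$, which agrees with $p$ on $Z=\{x_0x_1=0\}\subset\R\mathrm P^n$ because $d\ge3$. Hence $\{|p|\ge a\}$ meets $Z$ only at $[e_0]$. The two ascending arcs $[1:\pm s:0:\dots:0]$, for small $s>0$, lie in $\{x_0x_1>0\}$ and $\{x_0x_1<0\}$ respectively. They therefore belong to different components of $\{|p|\ge a\}\setminus\{[e_0]\}$.

Now lower the level $u$ from $\max|p|$ to $\|p\|\cos\eps$. By Morse theory \cite[\S3]{Milnor}, the homotopy type of $\{|p|\ge u\}$ changes only at critical values, by the attachment of an $r$-cell along the ascending directions of each critical point. A point with $r=0$ creates a component. By the previous paragraph, every other point has $r=1$ and merges two components, even if the other cells of the same level are attached first. The sum of the signs is thus $b_0(A(p))$, and $\Pi(\delta)=\E\,b_0(A(p))$.

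\subsection*{Two components occur}
By \eqref{eq:dist}, $P(\delta)=\PP(b_0(A(p))\ge1)$. It remains to show that $b_0(A(p))\ge2$ with positive probability. Take the form $p_t$ of \eqref{eq:pt}. For $t=\tan\eps>\tau$ we have $\|p_t\|\cos\eps=1$, and we saw that $p_t>1$ at two points $y_\pm=(\cos\theta,\pm\sin\theta,0,\dots,0)$ with $\theta>0$ small. For slightly larger $t$ it follows that
\[
\max_Z|p_t|=1<\|p_t\|\cos\eps<p_t(y_\pm).
\]
The strict inequalities persist for all $p$ near $p_t$. For these $p$ the set $A(p)$ avoids $Z$ and meets both sides of it, so it is disconnected. \qed

\end{document}
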